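# Root subsystems and reflection subgroups of multiloop extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer and Lehrer classified the root subsystems of the loop extension $\Phi\times\mathbb Z$ of a real Kac–Moody root system $\Phi$. We classify the root subsystems of $\Phi\times A$ for every abelian group $A$, and determine exactly when their description by cosets remains valid. We find all maximal subsystems of every subsystem, and classify the reflection subgroups of the Weyl group of $\Phi\times A$. We also treat two points that they left open for $A=\mathbb Z$. First, root subsystems correspond bijectively to reflection subgroups if and only if every component of $\Phi$ has finite type, rank two, or type $A_2^{(1)}$. Second, when $\Phi$ has finite rank, we determine the scaling functions of its subsystems of infinite rank.

## 1. Setting and results

### 1.1 Setting

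Let $\Phi\subset V$ be the root system of a crystallographic based root datum in the sense of [DL2], with simple roots $\Pi$ and Weyl group $W$. The main example is the set of real roots of a Kac–Moody algebra $\mathfrak g$. We do not assume symmetrisability, and $\Pi$ may be infinite. Write $c_{\beta\alpha}=\langle\beta,\alpha^\vee\rangle$.

Let $A$ be an abelian group. On $\Phi\times A$ define
$$s_{(\alpha,a)}(\beta,b)=(s_\alpha\beta,\ b-c_{\beta\alpha}a).$$
For $A=\mathbb Z^n$ this is the real root system of $\mathfrak g\otimes\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$.

A *subsystem* is a subset $\Sigma$, possibly empty, with $s_x(y)\in\Sigma$ for all $x,y\in\Sigma$. Its *fibres* are the sets $Z_\beta=\{b:(\beta,b)\in\Sigma\}$. Its *support* $\Psi=\{\beta:Z_\beta\neq\emptyset\}$ is a subsystem of $\Phi$.

A *simple system* is a set $\Gamma$ of positive roots with $c_{\beta\alpha}\le0$ for distinct $\alpha,\beta\in\Gamma$. We use the following standard facts, recorded in [DL2, §2].

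**(F1)** The map $\Psi\mapsto W_\Psi=\langle s_\alpha:\alpha\in\Psi\rangle$ is a bijection from subsystems of $\Phi$ to reflection subgroups of $W$, and $\Psi=\{\alpha:s_\alpha\in W_\Psi\}$.

**(F2)** Each subsystem $\Psi$ equals $W_\Gamma\Gamma$ for a unique simple system $\Gamma$. The $s_\gamma$, $\gamma\in\Gamma$, are Coxeter generators of $W_\Psi$. For distinct $\alpha,\beta\in\Gamma$, the order of $s_\alpha s_\beta$ is $2,3,4,6,\infty$ according as $c_{\alpha\beta}c_{\beta\alpha}$ is $0,1,2,3,\ge4$.

**(F3)** The set $\Gamma$ may be infinite and linearly dependent. Nevertheless, the lifting of [DL2, Lemma 6] gives canonical integral expansions $\beta=\sum_\gamma k_\gamma(\beta)\gamma$ for $\beta\in\Psi$, with $k_\gamma(s_\alpha\beta)=k_\gamma(\beta)-c_{\beta\alpha}k_\gamma(\alpha)$.

We extend each $f\in A^\Gamma$ to $\Psi$ by $f(\beta)=\sum_\gamma k_\gamma(\beta)f(\gamma)$. Then
$$f(s_\alpha\beta)=f(\beta)-c_{\beta\alpha}f(\alpha)\qquad(\alpha,\beta\in\Psi).\tag{1}$$
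For $A=\mathbb Z$, the group $A^\Gamma$ is the coweight lattice of [DL2].

### 1.2 Previous results

For $A=\mathbb Z$ and arbitrary $\Phi$, Dyer and Lehrer [DL2, Theorem 24], extending [DL1], proved the following. The subsystems with support $\Psi$ correspond to the cosets in $\mathbb Z^\Gamma$ of the subgroups $\prod m_\gamma\mathbb Z$, where $m:\Gamma\to\mathbb N$ is a *scaling function*, meaning that $m_\beta\mid c_{\beta\alpha}m_\alpha$. They determined the scaling functions when the components of $\Gamma$ are finite. They left open the case of infinite components [DL2, Remark 29(3)], and the question whether subsystems correspond bijectively to reflection subgroups [DL2, §2.3].

For more general $A$ and finite or locally finite $\Phi$, the possible fibres are described, type by type, in the theory of extended affine root systems and its generalisations [AABGP, Yo, LN]. That theory also reaches affine $\Phi$, in other coordinates, but not indefinite $\Phi$. Loos and Neher [LN] describe extensions of general reflection systems by *extension data*, which are families of fibres satisfying the closure condition for all pairs of roots.

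For finite $\Phi$, maximal closed subsystems of such extensions were classified in [RV, KV]. Habib [Ha] classified their maximal subsystems case by case, assuming in type $B_2$ that the long-root fibre is a subgroup. He also treats non-reduced types, which we do not.

I know of no previous classification for indefinite $\Phi$ beyond $A=\mathbb Z$. The proofs below use the lifting and the translation of fibres from [DL2]. The subsets of $\mathbb F_2$-spaces that appear generalise the semilattices of [AABGP]. As in [DL2], the subsystems of $\Phi$ itself are taken as given.

### 1.3 The main theorem

A *scaling system* on $\Gamma$ is a family $L=(L_\gamma)_{\gamma\in\Gamma}$ of subgroups of $A$ with $c_{\beta\alpha}L_\alpha\subseteq L_\beta$ for all $\alpha,\beta\in\Gamma$. Put
$$D_\beta=\sum_{\alpha\in\Gamma}c_{\beta\alpha}L_\alpha .$$
Then $2L_\beta\subseteq D_\beta\subseteq L_\beta$. So $D$ is again a scaling system, and $L_\beta/D_\beta$ is an $\mathbb F_2$-vector space. Sums, intersections and inclusions of families are taken componentwise.

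**Theorem A.** *For every $\Phi$ and every abelian group $A$, the subsystems of $\Phi\times A$ are in bijection with the quadruples $(\Psi,L,Y,U)$ in which:*

- *$\Psi$ is a subsystem of $\Phi$, with simple system $\Gamma$;*
- *$L$ is a scaling system on $\Gamma$;*
- *$Y=\prod Y_\gamma$ is a coset of $\prod L_\gamma$ in $A^\Gamma$;*
- *for each $\gamma\in\Gamma$, $U_\gamma$ is an affinely spanning subset of the affine $\mathbb F_2$-space $Y_\gamma/D_\gamma$.*

*If $Z_\gamma$ is the union of the cosets belonging to $U_\gamma$, the corresponding subsystem is*
$$\Sigma=\Big\{(\beta,f(\beta)):\ \beta\in\Psi,\ f\in\prod_{\gamma\in\Gamma}Z_\gamma\Big\}.\tag{2}$$

The sets $U_\gamma$ are chosen independently of one another.

For $\alpha,\beta\in\Gamma$, let $d_{\beta\alpha}\geq0$ be the gcd of the products $c_{\gamma_k\gamma_{k-1}}\cdots c_{\gamma_1\gamma_0}$ over all sequences $\alpha=\gamma_0,\dots,\gamma_k=\beta$ in $\Gamma$ with $k\ge0$. The valuations of these numbers occur in [DL2, §4]. For every scaling system $L$, the definition gives
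$$d_{\alpha\alpha}=1,\qquad d_{\beta\alpha}\mid c_{\beta\alpha},\qquad d_{\gamma\alpha}\mid d_{\gamma\beta}d_{\beta\alpha},\qquad d_{\beta\alpha}L_\alpha\subseteq D_\beta\ \text{ if }\alpha\ne\beta.\tag{3}$$

For a prime $p$, the relation $p\nmid d_{\alpha\beta}d_{\beta\alpha}$ is an equivalence relation on $\Gamma$. We call its classes *$p$-classes*. They are the strongly connected components of the digraph with an arrow $\alpha\to\beta$ whenever $p\nmid c_{\beta\alpha}$.

**Corollary A′.** *Fix $\Psi$. Every subsystem with support $\Psi$ has $Z_\gamma=Y_\gamma$ for all $\gamma$, so that $U$ can be omitted, if and only if $A$ has no subquotient $(\mathbb Z/2)^2$ or no $2$-class of $\Gamma$ is a singleton.*

For $A=\mathbb Z$, Theorem A and Corollary A′ give exactly the Dyer–Lehrer theorem.

### 1.4 Maximal subsystems

We shall see that $L_\gamma$ depends only on the $W_\Psi$-orbit $O$ of $\gamma$; denote it by $L_O$. Let $H_O\subseteq L_O$ be the sum of the groups $c_{\beta\alpha}L_\alpha$ with $\beta\in\Gamma\cap O$ and $\alpha\in\Gamma\setminus O$.

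**Theorem B.** *Let $\Sigma$ correspond to $(\Psi,L,Y,U)$. Its maximal proper subsystems are exactly the following. In (I) and (II), the subsystem is obtained by applying (2) to the modified family.*

**(I)** *For one $\gamma\in\Gamma$ with $|U_\gamma|\ge2$, delete one $D_\gamma$-coset from $Z_\gamma$.*

**(II)** *Choose a prime $p$ and a $p$-class $K$, with $|K|\geq2$ if $p=2$. Fix $\alpha\in K$. Choose a subgroup $H$ of index $p$ in $L_\alpha$ that contains $d_{\alpha\gamma}L_\gamma$ for all $\gamma\notin K$, and put*
$$L'_\gamma=\{a\in L_\gamma:d_{\alpha\gamma}a\in H\}\qquad(\gamma\in\Gamma).\tag{4}$$
*For each $\gamma\in K$, intersect $Z_\gamma$ with any one of the $p$ cosets of $L'_\gamma$ in $Y_\gamma$.*

**(III)** *Take $\Sigma\cap(\Psi'\times A)$, where $\Psi'$ is a maximal proper subsystem of $\Psi$ that is not the complement of an orbit $O$ with $H_O\ne L_O$.*

Since $\Sigma$ is arbitrary, this includes all reduced affine reflection systems over a finite root system, with no assumption in type $B_2$.

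### 1.5 Reflection subgroups

Let $Q$ be the image of $\mathbb Z\Phi^\vee$ in the dual space of $V$. Put
$$W_A=(Q\otimes A)\rtimes W,\qquad r_{(\alpha,a)}=t(\alpha^\vee\otimes a)\,s_\alpha,$$
where $t(x)$ denotes $x\in Q\otimes A$ as an element of $W_A$. For $A=\mathbb Z$ this is the group $\widehat W$ of [DL2]. A *reflection subgroup* is a subgroup generated by some of the $r_x$. We write $W_\Sigma=\langle r_x:x\in\Sigma\rangle$.

For a scaling system $L$ define
$$T=\sum_{\gamma\in\Gamma}\gamma^\vee\otimes L_\gamma\subseteq Q\otimes A,\qquad \overline L_\gamma=\{a\in A:\gamma^\vee\otimes a\in T\}.$$
Call $L$ *saturated* if $\overline L=L$.

**Theorem C.** *If $\Sigma$ corresponds to $(\Psi,L,Y,U)$, then $W_\Sigma\cong T\rtimes W_\Psi$. The set $\{x:r_x\in W_\Sigma\}$ is the subsystem with support $\Psi$ whose fibre over $\gamma\in\Gamma$ is $Y_\gamma+\overline L_\gamma$. The reflection subgroups of $W_A$ are in bijection with the triples $(\Psi,L,Y)$ in which $L$ is saturated.*

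The case $A=\mathbb Z$ of the next theorem answers the question in [DL2, §2.3].

**Theorem D.** *Let $\Phi\ne\emptyset$ be the real root system of a Kac–Moody algebra of finite rank, in its standard realisation, so that $\Pi^\vee$ is a basis of $Q$. Let $A\neq0$ be torsion-free. Then $\Sigma\mapsto W_\Sigma$ is a bijection from subsystems to reflection subgroups if and only if both of the following hold:*

1. *$A$ has rank one;*
2. *every component of $\Phi$ has finite type, has exactly two simple roots, or has type $A_2^{(1)}$.*

*If some component is indefinite with at least three simple roots, then some reflection subgroup equals $W_\Sigma$ for at least $2^{\aleph_0}$ different subsystems $\Sigma$.*

The necessity of condition 1 reflects the known fact that different extended affine root systems can share a Weyl group (compare [Ho]). The new content is condition 2 and the last assertion.

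### 1.6 Simple systems of infinite rank

Scaling systems are chosen independently on the components of $\Gamma$, so it suffices to treat irreducible $\Gamma$.

**Theorem E.** *Let $\Pi$ be finite, and let $\Gamma$ be an irreducible simple system, possibly infinite. There are a positive integer $M$, a finite partition $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_k$, and positive divisors $e_{ij}$ of $M$ with $e_{ii}=2$, all independent of $A$, such that the following hold.*

1. *A family $L$ of subgroups is a scaling system if and only if $e_{ij}L_\alpha\subseteq L_\beta$ whenever $\beta\in\Gamma_i$ and $\alpha\in\Gamma_j$.*
2. *The non-zero scaling functions are exactly the positive integer multiples of the functions $m$ with $m(\Gamma_i)\subseteq\{u_i,v_i\}$ for all $i$. Here $(u_i,v_i)_{i\le k}$ ranges over the finitely many tuples of positive divisors of $M$ satisfying $u_i\mid v_i\mid e_{ij}u_j$ for all $i,j$.*
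3. *Saturated scaling systems are constant on each $\Gamma_i$. For each finitely generated subgroup $\Lambda\subseteq A$, only finitely many of them satisfy $\sum_\gamma L_\gamma=\Lambda$.*

The integer $M$, the partition and the $e_{ij}$ are constructed in §6.

## 2. Proof of Theorem A

Fix $\Psi$ and $\Gamma$. By (1), for each $f\in A^\Gamma$ the *shear* $(\beta,b)\mapsto(\beta,b+f(\beta))$ is a bijection of $\Psi\times A$ that respects the operation $(x,y)\mapsto s_x(y)$. Shears therefore permute the subsystems of $\Psi\times A$.

Call a family $(Z_\gamma)_{\gamma\in\Gamma}$ of non-empty subsets of $A$ *admissible* if
$$Z_\beta+c_{\beta\alpha}(Z_\alpha-Z_\alpha)\subseteq Z_\beta\qquad\text{for all }\alpha,\beta\in\Gamma,\tag{5}$$
including $\alpha=\beta$.

**Proposition 1.** *Taking fibres over $\Gamma$ is an isomorphism of posets from the subsystems with support $\Psi$ to the admissible families. Its inverse is (2). If $0\in Z_\gamma$ for all $\gamma\in\Gamma$, then the fibres are constant on $W_\Psi$-orbits.*

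*Proof.* The fibres of a subsystem satisfy (5), because
$$s_{(\alpha,a)}s_{(\alpha,a')}(\beta,b)=(\beta,\ b+c_{\beta\alpha}(a-a')).$$
Both constructions commute with shears, so we may assume from now on that $0\in Z_\gamma$ for all $\gamma\in\Gamma$.

A subsystem with this property is stable under the maps $s_{(\gamma,0)}:(\beta,b)\mapsto(s_\gamma\beta,b)$. Its fibres are therefore constant on orbits. Since $\Psi=W_\Gamma\Gamma$, it is determined by its fibres over $\Gamma$.

Conversely, let $(Z_\gamma)$ be admissible. Put $P=\prod Z_\gamma$ and $Z_\beta=\{f(\beta):f\in P\}$ for $\beta\in\Psi$. This agrees with the given family on $\Gamma$. Take $\alpha\in\Gamma$, $a\in Z_\alpha$ and $f\in P$, and define
$$g(\gamma)=f(\gamma)-c_{\gamma\alpha}a\qquad(\gamma\in\Gamma).$$
By (5) and $0\in Z_\alpha$, we have $g\in P$. By (F3), $g(\beta)=f(\beta)-c_{\beta\alpha}a$ for every $\beta\in\Psi$. Hence
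$$Z_\beta-c_{\beta\alpha}Z_\alpha\subseteq Z_\beta\qquad(\alpha\in\Gamma,\ \beta\in\Psi).\tag{6}$$

The choice $a=f(\alpha)$ gives $g(\beta)=f(s_\alpha\beta)$, so $Z_{s_\alpha\beta}\subseteq Z_\beta$. Thus the sets $Z_\beta$ are constant on orbits. Since $c_{w\beta,w\alpha}=c_{\beta\alpha}$, the inclusion (6) now holds for all $\alpha\in\Psi$. Its right side equals $Z_{s_\alpha\beta}$, so (2) is a subsystem.

Both constructions plainly preserve inclusions. ∎

Shears do not change the sets $Z_\beta-Z_\beta$. So for every subsystem, the groups $L_\beta=\langle Z_\beta-Z_\beta\rangle$, $\beta\in\Psi$, are constant on orbits.

*Proof of Theorem A.* Let $Z$ be admissible, and put $L_\gamma=\langle Z_\gamma-Z_\gamma\rangle$. By (5), $c_{\beta\alpha}(Z_\alpha-Z_\alpha)\subseteq Z_\beta-Z_\beta$, so $L$ is a scaling system. The sets $Z_\alpha-Z_\alpha$ are closed under negation, so (5) says precisely that $Z_\beta+D_\beta=Z_\beta$. Put $Y_\gamma=Z_\gamma+L_\gamma$ and $U_\gamma=Z_\gamma/D_\gamma$. By the definition of $L_\gamma$, the set $U_\gamma$ affinely spans $Y_\gamma/D_\gamma$.

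Conversely, start from $(L,Y,U)$ and form $Z$. The set $Z_\gamma-Z_\gamma$ contains $D_\gamma$, and its image spans $L_\gamma/D_\gamma$. Hence it generates $L_\gamma$. Since $Z_\beta+D_\beta=Z_\beta$, the family $Z$ is admissible.

These constructions are mutually inverse, and Proposition 1 completes the proof. ∎

*Proof of Corollary A′.* An affine $\mathbb F_2$-space has a proper spanning subset if and only if its dimension is at least $2$. So we must decide when $\dim L_\gamma/D_\gamma\ge2$ can occur.

This requires a subquotient $(\mathbb Z/2)^2$ of $A$. It also requires $\{\gamma\}$ to be a $2$-class. Indeed, if $\beta\neq\gamma$ lies in the $2$-class of $\gamma$, then by (3) the odd number $d_{\gamma\beta}d_{\beta\gamma}$ annihilates $L_\gamma/D_\gamma$, so this space is zero.

Conversely, suppose that $\{\gamma\}$ is a $2$-class and that $B'\subset B\subseteq A$ satisfy $B/B'\cong(\mathbb Z/2)^2$. By (3), $L_\beta=B'+d_{\beta\gamma}B$ defines a scaling system with $L_\gamma=B$. Every $c_{\gamma\beta}d_{\beta\gamma}$ is even, so $D_\gamma\subseteq B'$. Hence $\dim L_\gamma/D_\gamma\geq2$. ∎

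## 3. Proof of Theorem B

**Lemma 2.** *The maximal scaling systems $L'\subsetneq L$ are exactly those given by (4), where now the case $p=2$, $|K|=1$ is also allowed. The index $[L_\gamma:L'_\gamma]$ is $p$ for $\gamma\in K$ and $1$ otherwise. Moreover, $D\subseteq L'$ if and only if $p=2$ and $|K|=1$.*

*Proof.* Define $L'$ by (4), and put $R_\gamma=L_\gamma/L'_\gamma$. Since $d_{\alpha\gamma}\mid d_{\alpha\beta}c_{\beta\gamma}$, the family $L'$ is a scaling system. It equals $L$ outside $K$.

For $\gamma\in K$, consider the multiplication maps
$$R_\alpha\xrightarrow{\,d_{\gamma\alpha}\,}R_\gamma\xrightarrow{\,d_{\alpha\gamma}\,}R_\alpha .\tag{7}$$
The second is injective by (4), and the composite is invertible. So both are isomorphisms. A scaling system $L''$ with $L'\subsetneq L''\subseteq L$ therefore has $L''_\alpha=L_\alpha$, and then $L''=L$. Thus $L'$ is maximal.

Conversely, let $L'$ be maximal. Put $R_\gamma=L_\gamma/L'_\gamma$ and $K=\{\gamma:R_\gamma\neq0\}$. For $\alpha\in K$ and $a\in L_\alpha\setminus L'_\alpha$, the family $(L'_\gamma+\mathbb Z\,d_{\gamma\alpha}a)_\gamma$ is a scaling system, so it equals $L$. Hence $R_\alpha$ is generated by each of its non-zero elements, and so has prime order. Also, every map $d_{\gamma\alpha}:R_\alpha\to R_\gamma$ is onto.

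It follows that the groups $R_\gamma$, $\gamma\in K$, have a common prime order $p$, and that these maps between them are isomorphisms. The composite (7) is thus invertible for $\gamma\in K$ and zero otherwise. So $K$ is the $p$-class of $\alpha$. Put $H=L'_\alpha$. Then $H\supseteq d_{\alpha\gamma}L_\gamma$ for $\gamma\notin K$, and (4) holds because every map $d_{\alpha\gamma}:R_\gamma\to R_\alpha$ is injective.

For the last assertion, if $p$ is odd then $2L_\alpha\subseteq D_\alpha$ is not contained in $H$. If $\gamma\in K\setminus\{\alpha\}$, then $d_{\alpha\gamma}L_\gamma\subseteq D_\alpha$ is not contained in $H$. If $p=2$ and $K=\{\alpha\}$, then $H$ contains every $c_{\alpha\gamma}L_\gamma$, so $D\subseteq L'$. ∎

We first treat subsystems with support $\Psi$. By Proposition 1 we may work with admissible families. We use two consequences of (5).

- A family of non-empty subsets of the $Z_\gamma$ that is stable under adding $D$ is admissible.
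- If $0\in Z_\gamma$ for all $\gamma$, then $D\subseteq Z\subseteq L$, and $Z\cap L''$ is admissible for every scaling system $L''\subseteq L$.

**Type (I) is maximal.** Let $Z'$ be obtained by deleting the coset $C$ from $Z_\gamma$. It is admissible. Let $Z'\subsetneq Z''\subseteq Z$ with $Z''$ admissible. Then $Z''_\gamma$ contains a whole $D_\gamma$-coset and meets every $D_\gamma$-coset in $Z_\gamma$. So $Z''$ has scaling system $L$. It is therefore stable under adding $D$, and equals $Z$.

**Type (II) is maximal.** By Lemma 2, $L'+D=L$. Hence every $D_\gamma$-coset in $Y_\gamma$ meets every $L'_\gamma$-coset in $Y_\gamma$. The new family $Z'$ therefore satisfies $Z'+D=Z$; in particular its members are non-empty. After a shear, $0\in Z'_\gamma$ for all $\gamma$. Then $Z'=Z\cap L'$, which is admissible.

The group $\langle Z'_\gamma\rangle$ lies between $D_\gamma\cap L'_\gamma$ and $L'_\gamma$, and $\langle Z'_\gamma\rangle+D_\gamma=L_\gamma$. By the modular law it equals $L'_\gamma$. In particular $Z'\ne Z$.

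If $Z'\subsetneq Z''\subseteq Z$ with $Z''$ admissible, then the scaling system of $Z''$ strictly contains $L'$, so it equals $L$. Hence $Z''\supseteq Z'+D=Z$.

**There are no others with support $\Psi$.** Let $Z'\subsetneq Z$ be maximal. The family $Z'+D$ is admissible, so it equals $Z'$ or $Z$. In the first case $Z'$ is contained in a family of type (I), and hence equals it.

Suppose that $Z'+D=Z$. Shear so that $0\in Z'_\gamma$ for all $\gamma$, and let $L'$ be the scaling system of $Z'$. Then $L'+D=L$. Also $L'\ne L$, since otherwise $Z'=Z'+D=Z$.

Let $L''$ be any scaling system with $L'\subseteq L''\subsetneq L$. Then $Z'\subseteq Z\cap L''\subsetneq Z$, so $Z'=Z\cap L''$. This gives $D\cap L''\subseteq Z'\subseteq L'$, and therefore
$$L''=L'+(D\cap L'')=L'.$$
So $L'$ is maximal, $D\not\subseteq L'$, and $Z'=Z\cap L'$. By Lemma 2, $Z'$ has type (II).

**Smaller support.** A maximal subsystem with support $\Psi'\neq\Psi$ must equal $\Sigma'=\Sigma\cap(\Psi'\times A)$, and $\Psi'$ must be maximal in $\Psi$. Now fix a maximal $\Psi'$. We decide when $\Sigma'$ is maximal.

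Suppose that $\Sigma'\subsetneq\Sigma''\subsetneq\Sigma$. Then $\Sigma''$ has support $\Psi$. Shear so that $0\in Z''_\gamma$ for all $\gamma\in\Gamma$. The fibres of both $\Sigma''$ and $\Sigma$ are then constant on orbits. Let $O$ be an orbit on which they differ.

The set $\Psi\setminus O$ is a proper subsystem containing $\Psi'$, so it equals $\Psi'$. In particular $\Sigma''$ and $\Sigma$ agree outside $O$. By (5), the common fibre $Z''_O$ is stable under adding $H_O$. Thus
$$H_O\subseteq Z''_O\subsetneq Z_O\subseteq L_O,$$
and $H_O\ne L_O$.

Conversely, suppose that $\Psi'=\Psi\setminus O$ with $H_O\ne L_O$. Shear so that $0\in Z_\gamma$ for all $\gamma$. Then $H_O\subseteq Z_O$, and the inclusion is strict because $Z_O$ generates $L_O$. Replacing $Z_\gamma$ by $H_O$ for every $\gamma\in\Gamma\cap O$ preserves (5). The resulting subsystem lies strictly between $\Sigma'$ and $\Sigma$. ∎

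**Example.** Let $\Pi$ be finite and $\Sigma=\Phi\times\mathbb Z^n$ with $n\geq1$. Each simple root $\gamma$ for which all $c_{\gamma\alpha}$ are even gives $2^n$ maximal subsystems of type (I). A $p$-class $K$ allowed in (II) contributes if and only if $p\mid c_{\beta\gamma}$ for all $\beta\in K$ and $\gamma\notin K$. It then gives $p^{|K|}(p^n-1)/(p-1)$ maximal subsystems.

## 4. Proof of Theorem C

Each root $\beta$ defines a homomorphism $Q\otimes A\to A$ by $\beta(\lambda\otimes a)=\langle\beta,\lambda\rangle a$. Since $x-s_\beta x=\beta^\vee\otimes\beta(x)$, we have
$$t(x)\,r_{(\beta,b)}\,t(-x)=r_{(\beta,\,b+\beta(x))},\qquad w\,r_{(\beta,b)}\,w^{-1}=r_{(w\beta,b)}.$$
The $r_x$ are involutions, and these formulas give $r_xr_yr_x=r_{s_x(y)}$. So for a reflection subgroup $G$, the set $\Sigma(G)=\{x:r_x\in G\}$ is a subsystem with $W_{\Sigma(G)}=G$. Reflection subgroups therefore correspond bijectively to the subsystems satisfying $\Sigma=\Sigma(W_\Sigma)$.

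Let $\Sigma$ correspond to $(\Psi,L,Y,U)$. Choose $f\in\prod Z_\gamma$, and put
$$\rho_\gamma=r_{(\gamma,f(\gamma))},\qquad G_f=\langle\rho_\gamma:\gamma\in\Gamma\rangle.$$
By (1) and $\Psi=W_\Gamma\Gamma$, the group $G_f$ contains $r_{(\beta,f(\beta))}$ for every $\beta\in\Psi$.

We claim that the projection $G_f\to W_\Psi$ is an isomorphism. By (F2), it suffices to check the Coxeter relations for the $\rho_\gamma$. Let $\alpha\neq\beta$ in $\Gamma$, and suppose that $w=s_\alpha s_\beta$ has finite order $m$. On the plane spanned by $\alpha^\vee$ and $\beta^\vee$, the element $w$ has determinant $1$ and trace $c_{\alpha\beta}c_{\beta\alpha}-2\neq2$. So $1$ is not an eigenvalue, and $1+w+\dots+w^{m-1}$ vanishes on this plane.

Now $\rho_\alpha\rho_\beta=t(x)w$ with $x\in\alpha^\vee\otimes A+\beta^\vee\otimes A$. Hence
$$(\rho_\alpha\rho_\beta)^m=t\big((1+w+\dots+w^{m-1})x\big)=1,$$
which proves the claim.

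The group $T$ is $W_\Psi$-stable, because for $\beta,\gamma\in\Gamma$ and $a\in L_\gamma$,
$$s_\beta(\gamma^\vee\otimes a)=\gamma^\vee\otimes a-\beta^\vee\otimes c_{\beta\gamma}a\in T.$$
As $L_\beta$ is constant on orbits, $T$ contains $\beta^\vee\otimes L_\beta$ for every $\beta\in\Psi$. The identity
$$r_{(\beta,b)}\,r_{(\beta,b')}=t\big(\beta^\vee\otimes(b-b')\big)\tag{8}$$
now shows that $W_\Sigma=t(T)\rtimes G_f$. In particular, the translations in $W_\Sigma$ are exactly $t(T)$.

If $r_{(\beta,b)}\in W_\Sigma$, then $s_\beta\in W_\Psi$, so $\beta\in\Psi$ by (F1). For $\gamma\in\Gamma$, (8) shows that $r_{(\gamma,b)}\in W_\Sigma$ if and only if $b-f(\gamma)\in\overline L_\gamma$. This gives the stated description of $\Sigma(W_\Sigma)$.

By Proposition 1, $\Sigma=\Sigma(W_\Sigma)$ if and only if $Z_\gamma=Y_\gamma+\overline L_\gamma$ for all $\gamma$. This holds exactly when $L$ is saturated and $Z_\gamma=Y_\gamma$ for all $\gamma$. ∎

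## 5. Proof of Theorem D

Call a set of roots *even* if $c_{\beta\alpha}$ is even for all $\alpha,\beta$ in it. We use the following theorem of Qi [Qi, Theorem 1.4]: *in an irreducible, infinite, non-affine Coxeter group of finite rank, every non-identity element has infinitely many conjugates.*

**Lemma 3.** *An irreducible Kac–Moody root system of indefinite type with $3\le|\Pi|<\infty$ contains an infinite even simple system.*

*Proof.* The group $W$ is irreducible and infinite. We check that it is not affine. An affine Coxeter graph with at least three vertices has finite labels, and is a tree or a simply laced cycle. A Cartan matrix with such a graph is conjugate, by a positive diagonal matrix, to the positive semidefinite matrix $(-2\cos(\pi/m_{\alpha\beta}))$. So it is not indefinite. Qi's theorem therefore applies to $W$.

For $v\in Q/2Q$ put $\Psi_v=\{\alpha\in\Phi:\alpha^\vee\in v\}$. For $\alpha,\beta\in\Psi_v$ we have $c_{\beta\alpha}\equiv c_{\beta\beta}\equiv0\pmod2$. Consequently
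$$(s_\alpha\beta)^\vee=\beta^\vee-c_{\alpha\beta}\alpha^\vee\in v.$$
Thus the $\Psi_v$ are finitely many even subsystems. They cover $\Phi$ and are permuted by $W$. If one of them has an infinite simple system, we are done.

Otherwise they have finitely many irreducible components in total, and $W$ permutes these. The Weyl group of each component then has finitely many conjugates in $W$.

If a component had a single simple root $\alpha$, then $s_\alpha$ would have finitely many conjugates. If it had exactly two simple roots $\alpha,\beta$, its Weyl group would be infinite dihedral, by evenness. The element $s_\alpha s_\beta$ is one of the two generators of its unique cyclic subgroup of index two, so it would have finitely many conjugates. Both cases contradict Qi's theorem.

Hence some component has distinct simple roots $\alpha,\beta,\gamma$ with $\beta$ joined to both $\alpha$ and $\gamma$. By evenness, the only possible Coxeter relation among the three reflections, apart from their squares, is $(s_\alpha s_\gamma)^2=1$. Put $E=\langle s_\alpha,s_\beta\rangle$, an infinite dihedral group. There is a homomorphism
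$$\langle s_\alpha,s_\beta,s_\gamma\rangle\longrightarrow\mathbb F_2[E/\langle s_\alpha\rangle]\rtimes E$$
that is the identity on $E$ and sends $s_\gamma$ to the basis vector of the trivial coset.

This homomorphism maps the reflection subgroup $\langle es_\gamma e^{-1}:e\in E\rangle$ onto an infinite-dimensional $\mathbb F_2$-space. So this subgroup is not finitely generated, and its simple system is infinite. By (F1) that simple system lies in some $\Psi_v$, so it is even. ∎

*Proof of Theorem D.* The map $\Sigma\mapsto W_\Sigma$ is onto. By §4, it is injective if and only if every scaling system is saturated and every subsystem has $Z_\gamma=Y_\gamma$ for all $\gamma$.

If $A$ has rank at least two, the second condition fails, by Corollary A′ applied to $\Psi=\{\pm\alpha\}$. If $A$ has rank one, its finitely generated subgroups are cyclic, so the second condition holds by the same corollary.

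It remains to study saturation. Fix $0\ne a\in A$. We make two observations.

**(i)** *If $\Gamma^\vee$ is linearly independent, every scaling system on $\Gamma$ is saturated.* Indeed, $A$ is flat, so the map $\bigoplus_\Gamma A\to Q\otimes A$ given by $(a_\gamma)\mapsto\sum\gamma^\vee\otimes a_\gamma$ is injective.

**(ii)** *If $\Gamma$ is even and $\Gamma^\vee$ is linearly dependent, some scaling system on $\Gamma$ is not saturated.* Choose an integer relation $\sum n_\gamma\gamma^\vee=0$ with some $n_\beta$ odd. Put $L_\beta=2\mathbb Za$, and $L_\gamma=\mathbb Za$ for $\gamma\neq\beta$. This is a scaling system by evenness, and $n_\beta a\in\overline L_\beta\setminus L_\beta$.

Every root lies in one component of $\Phi$, and the coroot spans of the components are independent. So it suffices to show, for irreducible $\Phi$, that (i) applies to every $\Gamma$ in the listed types, and that (ii) applies to some $\Gamma$ in all other types.

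*Two simple roots.* The positive coroots lie in a pointed plane cone. If $\Gamma^\vee$ were dependent, some $\gamma^\vee$ would be a non-negative combination of other members. Pairing with $\gamma$ would give $2\le0$.

*Finite type and $A_2^{(1)}$.* The coroot span carries a positive semidefinite invariant form for which $(\alpha^\vee,\beta^\vee)$ is a positive multiple of $c_{\beta\alpha}$. A dependence among the positive coroots in $\Gamma^\vee$ would give
$$0\ne z=\sum_{\gamma\in I}x_\gamma\gamma^\vee=\sum_{\gamma\in J}x_\gamma\gamma^\vee,$$
with $I,J$ disjoint and non-empty and all $x_\gamma>0$. Pairing the two expressions gives $(z,z)\le0$. So $(z,z)=0$, and every root in $I$ is orthogonal to every root in $J$. The first conclusion is impossible in finite type. The second is impossible in $A_2^{(1)}$, where no two real roots are orthogonal.

*Other affine types.* Among affine diagrams with at least three vertices, only $A_2^{(1)}$ is a complete graph. So there are orthogonal simple roots $\alpha,\beta$. Let $\delta$ be the null root. There is $r\in\{1,2,3\}$ with $\Phi+r\delta=\Phi$ [Kac, Proposition 6.3]. Then
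$$\Gamma=\{\alpha,\ r\delta-\alpha,\ \beta,\ r\delta-\beta\}$$
is an even simple system, of type $A_1^{(1)}\times A_1^{(1)}$. Under the identification given by the invariant form, both $\alpha^\vee+(r\delta-\alpha)^\vee$ and $\beta^\vee+(r\delta-\beta)^\vee$ are multiples of $\delta$. So (ii) applies.

*Indefinite type with at least three simple roots.* Lemma 3 gives an infinite even $\Gamma$. Since $Q$ has finite rank, (ii) applies.

For the last assertion, take this infinite $\Gamma$ and a finite subset $F$ with $\mathbb ZF^\vee=\mathbb Z\Gamma^\vee$. For each $J\subseteq\Gamma\setminus F$, put $Z_\gamma=2\mathbb Za$ on $J$ and $Z_\gamma=\mathbb Za$ elsewhere. These $2^{\aleph_0}$ families are admissible. They all have the same $T$, and we may take $f=0$ for each. By §4 they all generate the same group $t(T)\rtimes G_0$. ∎

## 6. Proof of Theorem E

Since $\Pi$ is finite, the groups $\mathbb Z\Gamma$ and $\mathbb Z\Gamma^\vee$ are finitely generated. Choose a finite $F\subseteq\Gamma$ with $\mathbb ZF=\mathbb Z\Gamma$ and $\mathbb ZF^\vee=\mathbb Z\Gamma^\vee$. All $d_{\beta\alpha}$ are positive, by irreducibility. Put
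$$N=\operatorname{lcm}\{d_{\psi\varphi}:\varphi,\psi\in F\},\qquad M=4N.$$

Let $\alpha,\beta\in\Gamma$. Expanding $\alpha$ in terms of $F$ writes $2=c_{\alpha\alpha}$ as an integer combination of the $c_{\varphi\alpha}$, $\varphi\in F$. Expanding $\beta^\vee$ in terms of $F^\vee$ writes $2=c_{\beta\beta}$ as an integer combination of the $c_{\beta\psi}$, $\psi\in F$. By (3), $d_{\beta\alpha}$ divides every product $c_{\beta\psi}Nc_{\varphi\alpha}$. Hence $d_{\beta\alpha}\mid M$, and every scaling system satisfies
$$ML_\alpha\subseteq L_\beta\qquad(\alpha,\beta\in\Gamma).\tag{9}$$

Partition $\Gamma$ according to the value of
$$(\gamma\bmod M\mathbb Z\Gamma,\ \ \gamma^\vee\bmod M\mathbb Z\Gamma^\vee).$$
There are finitely many parts $\Gamma_1,\dots,\Gamma_k$. For $\beta\in\Gamma_i$ and $\alpha\in\Gamma_j$, the number
$$e_{ij}=\gcd(c_{\beta\alpha},M)$$
depends only on $i$ and $j$. Taking $\alpha=\beta$ gives $e_{ii}=2$.

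*Part 1.* A scaling system satisfies the stated inclusions, by (9) and Bézout's identity. The converse holds because $e_{ij}\mid c_{\beta\alpha}$.

*Part 2.* Let $m$ be a non-zero scaling function. By (9), $m_\beta\mid Mm_\alpha$ for all $\alpha,\beta$, so no value is zero. Divide $m$ by the gcd of its values. Then every value divides $M$.

On $\Gamma_i$ we have $m_\beta\mid2m_\alpha$ for all $\alpha,\beta$. So $m(\Gamma_i)=\{u_i,v_i\}$ with $v_i\in\{u_i,2u_i\}$, and part 1 gives $v_i\mid e_{ij}u_j$.

Conversely, a function of the stated form satisfies
$$m_\beta\mid v_i\mid e_{ij}u_j\mid e_{ij}m_\alpha\qquad(\beta\in\Gamma_i,\ \alpha\in\Gamma_j).$$
By part 1, it and its multiples are scaling functions.

*Part 3.* Let $\alpha,\beta\in\Gamma_i$, and write $\beta^\vee=\alpha^\vee+M\sum n_\gamma\gamma^\vee$. For $a\in L_\alpha$, (9) gives
$$\beta^\vee\otimes a=\alpha^\vee\otimes a+\sum_\gamma\gamma^\vee\otimes n_\gamma Ma\in T.$$
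Thus $L_\alpha\subseteq\overline L_\beta$. If $L$ is saturated, symmetry gives $L_\alpha=L_\beta$.

Finally, if $\sum L_\gamma=\Lambda$, then (9) gives $M\Lambda\subseteq L_\gamma\subseteq\Lambda$. A saturated system with this sum is therefore determined by $k$ subgroups of the finite group $\Lambda/M\Lambda$. ∎
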